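# Identification in Many-to-one Two-sided Matching with One or Two Excluded Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identification of preferences from one stable matching between a continuum of students and $C\ge 2$ colleges. Existing nonparametric results with heterogeneous preferences use $2C$ excluded variables. We show that two suffice, with no rank condition, when the utility indices and the two variables have full support. A single score excluded from student preferences already identifies the student side. For generic distributions of the unobservables, it identifies the college side too. A two-college counterexample shows that "generic" cannot be dropped. With bounded supports, $C$ supply shifters identify the utility functions under a spanning condition, without any demand shifter, and fewer in general do not.

## 1 Introduction

A matching of students to colleges records where each student enrolls, but not which colleges would have admitted her. She may be absent from a college because she dislikes it or because it would reject her. Separating these explanations is the central identification problem in matching without transfers.

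He, Sinha, and Sun (2024; henceforth HSS) solve it with $2C$ excluded variables. Each college has its own demand shifter and its own supply shifter, and each shifter enters just one of the $2C$ utility functions. With a rank condition and full support, the whole model is identified (their Propositions 3.4 and 3.6). With fewer shifters, HSS require colleges that share a shifter to share a utility function (their Proposition 3.7).

We ask how many of these exclusion restrictions are needed. Under full support, the answer does not grow with $C$. One supply shifter common to all colleges, such as a test score, identifies student preferences. Adding one demand shifter, such as the distance to a single college, identifies the whole model. Every other covariate may enter every utility function in an unknown way.

The demand shifter can be dropped for generic distributions of the unobservables, but not for all. Hence two is the smallest number of excluded variables that guarantees identification throughout our model.

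Our argument rests on a restriction from utility maximization. With feasible sets held fixed, match probabilities are the gradient of students' expected utility, so their Jacobian is symmetric. A change in feasible sets that is wrongly attributed to demand tends to break this symmetry.

**Related Literature.** Table 1 compares our results with the closest ones.

*Table 1: Excluded Variables Used for Identification*

| | Demand shifters | Supply shifters | Main further conditions | Identified |
|---|---|---|---|---|
| HSS | $C$ | $C$ | rank, full support | both sides |
| HSS | $C$ | $C$ | rank | utility derivatives |
| Agarwal and Somaini (2025) | $C$ | $C$ | substitution, support | both sides |
| Proposition 3.3 | 0 | 1 | full support | student side |
| Proposition 3.6 | 1 | 1 | full support | both sides |
| Proposition 3.6 | 0 | 1 | generic rank, full support | both sides |
| Proposition 3.9 | 0 | $C$ | spanning | utility derivatives |

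Agarwal (2015) and Diamond and Agarwal (2017) obtain identification under homogeneous preferences. Agarwal and Somaini (2025) show that both kinds of shifters are necessary in their model. There the remaining covariates may interact freely with the unobservables, whereas we keep the additive separability of HSS. Allen (2024) and Bhattacharya and Martin (2026) give related equivalence results when choice sets are not shifted.

Several of our tools are borrowed. Allen and Rehbeck (2019) and Agarwal and Somaini (2025) identify utility indices from symmetry, using alternative-specific regressors. Abaluck and Adams-Prassl (2021) identify consideration from asymmetry. Recovering the distribution of unobservables from the probability of being unmatched follows HSS and, in its mixed-difference form, Agarwal and Somaini (2025). Extreme values of a shifter are used as in selection models (Chamberlain, 1986).

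Section 2 presents the model, Section 3 the results, and Section 4 concludes. Proofs are in the Appendix.

## 2 Model

There is a unit mass of students and a set of colleges $\mathbf C=\{1,\dots,C\}$, $C\ge2$. Each college has a capacity, responsive preferences, and an acceptability threshold $T_c$. Option $0$ is being unmatched. We observe capacities and each student's match, covariate vector $z_i$, and scalar $w_i$.

**Assumption 2.1.** *For unknown measurable functions $u=(u^c)_c$ and $v=(v^c)_c$, student and college utilities are*
$$u_{ic}=u^c(z_i)+\epsilon_{ic},\qquad u_{i0}=0,\qquad v_{ci}=v^c(z_i)+w_i+\eta_{ci}.$$

Let $F$ be the joint distribution of $(\epsilon_i,\eta_i)\in\mathbb R^{2C}$. Its coordinates may be dependent.

**Remark 2.2.** HSS specify $u_{ic}=u^c(z_i)+r^c(y_{ic})+\epsilon_{ic}$ and $v_{ci}=v^c(z_i)+w_{ci}+\eta_{ci}$. This is a special case. Take $w_{1i}$ as our scalar, and $(z_i,y_i,w_{2i}-w_{1i},\dots,w_{Ci}-w_{1i})$ as our covariates.

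### 2.1 Stable Matching and Cutoffs

The observed matching is assumed stable. It is therefore described by market-clearing cutoffs $\delta_c\ge T_c$, with equality at colleges with vacancies (Azevedo and Leshno, 2016). College $c$ is *feasible* for $i$ if $v_{ci}\ge\delta_c$, and each student takes her best feasible option.

We call $(u,v,\delta,F)$ a *structure*. Two structures are *observationally equivalent* if their conditional match probabilities agree almost surely. They then produce the same enrollments, so both clear the market.

**Remark 2.3.** The data are unchanged by $(u,\epsilon)\mapsto(\lambda u+a,\lambda\epsilon-a)$ and by $(v,\eta,\delta)\mapsto(v+b,\eta+b',\delta+b+b')$, where $\lambda>0$ and $a,b,b'\in\mathbb R^C$. "Identified" means determined up to these normalizations, for almost every $z$. Setting the medians of $v^c(z_i)$ and $\eta_{ci}$ to zero pins down $\delta_c$.

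### 2.2 Match Probabilities in a Stable Matching

Define the *indices* $\tau_i=u(z_i)$ and $\iota_i=v(z_i)-\delta+w_i\mathbf 1$. At indices $(\tau,\iota)$ the feasible set is $L=\{0\}\cup\{c:\iota_c+\eta_c\ge0\}$. With $\tau_0=\epsilon_0=0$, let
$$\Lambda_c(\tau,\iota)=\mathbb P\Big(c=\arg\max_{d\in L}(\tau_d+\epsilon_d)\Big),\qquad W(\tau,\iota)=\mathbb E\max_{d\in L}(\tau_d+\epsilon_d).$$
Write $\Lambda=(\Lambda_1,\dots,\Lambda_C)$, $S=D_\tau\Lambda$ and $B=D_\iota\Lambda$. As in the Williams–Daly–Zachary theorem (McFadden, 1981), $\Lambda=\nabla_\tau W$, so $S$ is symmetric.

By inclusion–exclusion,
$$\Lambda_0(\tau,\iota)=\sum_{I\subseteq\mathbf C}(-1)^{|I|}\,\mathbb P(\epsilon_c>-\tau_c,\ \eta_c\ge-\iota_c\ \ \forall c\in I).\tag{1}$$
Differencing in all $2C$ arguments removes every term but $I=\mathbf C$. Thus $\Lambda_0$ determines $F$, and the difficulty lies in identifying the indices.

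## 3 Nonparametric Identification

Call a measure *regular* if it has a continuous, positive density with $f(x)\le\prod_jk(x_j)$, for some bounded $k$ satisfying $\int(1+|t|)k(t)\,dt<\infty$. Nondegenerate normal distributions and i.i.d. extreme value distributions are regular.

**Assumption 3.1.** *$(\epsilon_i,\eta_i)$ is independent of $(z_i,w_i)$, and $F$ is regular.*

**Assumption 3.2.** *(i) Given almost every value of $z_i$, the support of $w_i$ is $\mathbb R$. (ii) The support of $(\tau_i,\iota_i)$ is $\mathbb R^{2C}$.*

All structures considered satisfy Assumptions 2.1 and 3.1. Assumption 3.2 is imposed only on the true one.

Regularity is stronger than the differentiability of $F$ in HSS. Assumption 3.2 holds in their full-support setting, where $(y_i,w_i)$ has a positive density given $z_i$ and each $r^c$ is continuous and onto $\mathbb R$. Part (ii) demands rich covariates, but the researcher need not know which covariate moves which index.

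### 3.1 Identifying Student Preferences

For intuition, take two colleges. As $w\to\infty$, both become feasible, so the limiting match probabilities reveal which values of $z$ share the same $\tau$. Within such a group, the supremum of the probability of attending college 1 is $\mathbb P(\tau_1+\epsilon_1>0)$. This determines $\tau_1$ up to an increasing transformation, and likewise $\tau_2$. Symmetry forces the two transformations to have the same constant slope.

**Proposition 3.3.** *Under Assumptions 2.1, 3.1, and 3.2, $u$ and the joint distribution of $\epsilon_i$ are identified.*

### 3.2 Identifying College Preferences, Cutoffs, and the Joint Distribution

Either of the following conditions completes identification. Let $e_c$ denote the $c$th unit vector.

**Condition 3.4** (One demand shifter). *We have $z=(y,z')$, where the scalar $y$ is known to be excluded from $v$. Moreover, $u(z)=\bar u(z')+r(y,z')\,e$ with $e=e_1$ or $e=\mathbf 1$, and $r(y_i,z_i')$ has support $\mathbb R$ given almost every $z_i'$.*

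The functions $\bar u$ and $r$ are unknown. The case $e=e_1$ keeps one of the demand shifters of HSS. The case $e=\mathbf 1$ describes a variable that shifts the outside option.

**Condition 3.5** (No demand shifter). *For a dense set of $(\tau,\iota)$, the only $C\times C$ matrix $A$ that makes $B(\tau,\iota+w\mathbf 1)A$ symmetric for all $w$ is $A=0$.*

Our main result is the following.

**Proposition 3.6.** *Under Assumptions 2.1, 3.1, and 3.2, and either Condition 3.4 or Condition 3.5, $(u,v,\delta,F)$ is identified.*

As in HSS, $T_c=\delta_c$ is then identified for a college with vacancies, and $T_c\le\delta_c$ otherwise. For regular $F$ and $C\ge2$, their full-support conclusion therefore holds without their rank condition and with $2C-2$ fewer excluded variables.

Condition 3.5 is generic in the following sense.

**Proposition 3.7.** *Let $F^*$ be regular, with the $\eta_{c}$ i.i.d. standard normal and independent of $\epsilon$. Then $F^*$ satisfies Condition 3.5. For every regular $F$, so does $(1-t)F+tF^*$, for all but countably many $t\in[0,1]$.*

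### 3.3 Necessity of the Conditions

**Proposition 3.8.**

*(i) If Assumption 3.2(ii) fails, $F$ is not identified, even when $(u,v,\delta)$ is known.*

*(ii) If $w_i$ is removed from the model, $u$ need not be identified, even with full index support and $C$ pair-specific demand shifters with known coefficients.*

*(iii) For $C=2$, there are two observationally equivalent structures, both satisfying Assumptions 2.1, 3.1, and 3.2, such that $v-\tilde v$ is not constant.*

By (ii) and (iii), one excluded variable of either kind cannot guarantee identification. Part (iii) is the hard part, since symmetry must survive at every value of $w$. We arrange this by solving a partial differential equation for $W$.

### 3.4 Practical Issues

Shifters often have bounded support. To cover this case, let $w_i$ be a vector and $v_{ci}=v^c(z_i)+(Jw_i)_c+\eta_{ci}$, where $J$ is a known matrix. We keep Assumption 3.1 and drop Assumption 3.2.

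**Proposition 3.9.**

*(i) Let $J$ be the $C\times C$ identity. Let the support of $(z_i,w_i)$ contain a nonempty open set $\mathcal Z\times\mathcal W$ with $\mathcal Z$ connected. Restrict attention to twice continuously differentiable $u$ and $v$. Suppose that, at each $z\in\mathcal Z$:*

- *$Du(z)$ has rank at least two;*
- *as $w$ ranges over $\mathcal W$, the pairs $(S,B)$ span all pairs consisting of a symmetric matrix and an arbitrary matrix.*

*Then $u$ and $v$ are identified on $\mathcal Z$. The spanning condition holds for every $\mathcal W$ when $F=F^*$.*

*(ii) Suppose that $a^\top J=0$ for some $a\neq0$, the indices are bounded, and $F$ is normal. For all small $t$, an observationally equivalent structure has $\tilde u=u+t\,a^\top(v-\delta)\,e_1$ and $\tilde v=v$.*

In (i), two continuous covariates can suffice, and neither is excluded from any utility function. Part (ii) applies whenever there are fewer than $C$ supply shifters, however many demand shifters there are. Its perturbation reduces to a location shift when $a^\top v$ is constant, which is what the homogeneity restriction of HSS ensures.

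## 4 Concluding Remarks

Under full support, two excluded variables identify both sides of the market, and one is generically enough. With bounded supports, college-specific supply shifters remain important, while demand shifters can be dispensed with. Our counterexample has two colleges, and we have not determined whether one exists for $C\ge3$. We have also not studied estimation.

## Appendix

Tildes mark objects of a second structure. The first two lemmas allow any number $n\ge1$ of colleges and any finite regular measure.

**Lemma A.1.** *The functions $W$ and $\Lambda=\nabla_\tau W$ are $C^1$. Both $S$ and $B$ have negative off-diagonal entries and positive column sums. Moreover:*

*(a) $\Lambda(\tau,\cdot)$ is injective, with nonsingular Jacobian.*

*(b) For each $\iota$, the map $G=\nabla_\iota W(\cdot,\iota)$ is a diffeomorphism of $\mathbb R^n$ onto $(0,\infty)^n$, with Jacobian $B^\top$.*

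*(c) For a probability measure, $\Lambda^\infty(\tau)=\lim_{w\to\infty}\Lambda(\tau,\iota+w\mathbf 1)$ is a diffeomorphism onto the open simplex. Its Jacobian is symmetric with negative off-diagonal entries.*

*Proof.* Let $M_d$ be the highest utility among feasible options other than $d$. Then
$$G_d=\int(\tau_d+\epsilon_d-M_d)^+\,f\big|_{\eta_d=-\iota_d},\tag{2}$$
where the integral is over the remaining coordinates.

Over the same hyperplane, $B_{cd}$ integrates the change in the indicator of choosing $c$ when $d$ becomes feasible. This is also the $\tau_c$-derivative of (2). For $c\neq d$, including $c=0$, the derivative $\partial\Lambda_c/\partial\tau_d$ is minus the integral of $f$ over the set where $c$ and $d$ tie as best feasible options. Regularity justifies these differentiations and gives continuity, by dominated convergence. The signs follow from $f>0$ and the constancy of $\sum_{c\ge0}\Lambda_c$. The same argument applies when all colleges are feasible.

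Averages of matrices with this sign pattern are strictly diagonally dominant, hence nonsingular. Integrating Jacobians along segments shows that all three maps are injective local diffeomorphisms.

Uniformly in the other coordinates, $G_d\to0$ as $\tau_d\to-\infty$ and $G_d\to\infty$ as $\tau_d\to\infty$. In the same two limits, $\Lambda_d^\infty\to0$ and $\Lambda_0^\infty\to0$, respectively. So the maps in (b) and (c) are proper. Their ranges are open and closed in the connected targets, so they are onto. ∎

Suppose that a $C^1$ map $\Phi$ satisfies $\Lambda(\tau,\iota)=\tilde\Lambda(\tau,\Phi(\tau,\iota))$. Differentiation gives $B=\tilde B\,D_\iota\Phi$ and $S=\tilde S+\tilde B\,D_\tau\Phi$. Hence
$$BA\ \text{ is symmetric, where } A=(D_\iota\Phi)^{-1}D_\tau\Phi.\tag{3}$$
The next lemma, proved by the method of characteristics, is the key step.

**Lemma A.2.** *If also $W(\tau,\iota)=\tilde W(\tau,\Phi(\tau,\iota))$ everywhere, then $\Phi$ does not depend on $\tau$.*

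*Proof.* Differentiating the new identity gives $(D_\tau\Phi)^\top\tilde G=0$ and $G=(D_\iota\Phi)^\top\tilde G$. Thus $A^\top G=0$.

Fix $\iota$ and $g\in(0,\infty)^n$, and let $\tau(t)=G^{-1}(tg)$ for $t>0$. Then $B^\top\dot\tau=G/t$. By (3),
$$BA\dot\tau=A^\top B^\top\dot\tau=A^\top G/t=0.$$
So $\Phi(\tau(t),\iota)$ is constant in $t$. Call it $\phi$.

By (2) and the moment bound, $G-G^\infty$ is bounded on $\mathbb R^n$, where
$$G_d^\infty(x)=\sum_{L\not\ni d}m_{d,L}\big(x_d-\max_{c\in L}x_c\big)^+ .$$
Here $x_0=0$, each $L$ contains $0$, and each $m_{d,L}>0$. The function $G_d^\infty$ is positively homogeneous and lies between two positive multiples of $x_d^+$. Hence, along some sequence $t\to\infty$, we have $\tau(t)/t\to x\in(0,\infty)^n$ with $G^\infty(x)=g$.

Since $G^\infty$ is Lipschitz, it maps the vectors with two equal coordinates into a null set. For $g$ outside that set, $x$ has distinct coordinates, which define a ranking $\pi$ of the colleges. In the limit, every student finds all colleges acceptable and ranks them by $\pi$. Therefore $\Lambda^\pi(\iota)=\tilde\Lambda^\pi(\phi)$, where $\Lambda^\pi_c$ is the mass of students whose first feasible college in $\pi$ is $c$.

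The component $\tilde\Lambda_c^\pi(\phi)$ increases strictly in $\phi_c$ and otherwise involves only colleges ranked above $c$. So $\tilde\Lambda^\pi$ is injective, and $\pi$ determines $\phi$. Thus $\Phi(\cdot,\iota)$ takes at most $n!$ values on a dense set. Being continuous on $\mathbb R^n$, it is constant. ∎

**Proof of Proposition 3.3.** Take an observationally equivalent structure. Let $\mathcal R$ be the closed set of $(\tau,\iota,\tilde\tau,\tilde\iota)$ such that
$$\Lambda(\tau,\iota+w\mathbf 1)=\tilde\Lambda(\tilde\tau,\tilde\iota+w\mathbf 1)\quad\text{for all }w.$$
By Assumption 3.2(i) and continuity, $(\tau_i,\iota_i,\tilde\tau_i,\tilde\iota_i)\in\mathcal R$ almost surely. Letting $w\to\infty$ shows that $\tilde\tau=T(\tau)$ on $\mathcal R$, where $T=(\tilde\Lambda^\infty)^{-1}\circ\Lambda^\infty$ is a diffeomorphism.

Suppose that the first two components of a sequence in $\mathcal R$ converge to $(\tau,\iota)$. Then $\tilde\iota$ stays bounded:

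- If $\tilde\iota_c\to-\infty$ along a subsequence, then $\Lambda_c(\tau,\iota)=0$, which is false.
- If $\tilde\iota_c\to\infty$, then $1-\Lambda_0(\tau,\iota+w\mathbf 1)\ge\mathbb P(T_c(\tau)+\tilde\epsilon_c>0)>0$ for all $w$. This fails as $w\to-\infty$.

The same holds with the two structures exchanged.

The projection of $\mathcal R$ on $(\tau,\iota)$ is therefore closed. By Assumption 3.2(ii), it is $\mathbb R^{2C}$. By Lemma A.1(a) and the implicit function theorem, $\tilde\iota=\Phi(\tau,\iota)$ on $\mathcal R$ for a $C^1$ map $\Phi$, and
$$\Phi(\tau,\iota+w\mathbf 1)=\Phi(\tau,\iota)+w\mathbf 1.\tag{4}$$
Each $\Phi(\tau,\cdot)$ is a local diffeomorphism. Its range is closed, by the boundedness claim with the structures exchanged, so it is onto.

Now $\sup_\iota\Lambda_c(\tau,\iota)=\mathbb P(\tau_c+\epsilon_c>0)$, and similarly for $\tilde\Lambda_c$. Hence
$$\mathbb P(\tau_c+\epsilon_c>0)=\mathbb P(T_c(\tau)+\tilde\epsilon_c>0).$$
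So $T_c$ is a strictly increasing function of $\tau_c$ alone. Differentiating $\Lambda^\infty=\tilde\Lambda^\infty\circ T$ and using Lemma A.1(c) gives $T_c'(\tau_c)=T_d'(\tau_d)$ for all $\tau$ and $c\ne d$. Thus $T(\tau)=\lambda\tau+a$ with $\lambda>0$.

Renormalize the second structure so that $T$ is the identity. Then $\tilde u=u$ almost surely, and $\mathbb P(\epsilon\le-\tau)=\Lambda_0^\infty(\tau)=\mathbb P(\tilde\epsilon\le-\tau)$. ∎

**Proof of Proposition 3.6.** Continue with $T$ equal to the identity. It suffices to show that $\Phi$ does not depend on $\tau$. In that case, letting $\tau_c\to\infty$ gives
$$\mathbb P(\iota_c+\eta_c\ge0)=\mathbb P(\Phi_c+\tilde\eta_c\ge0).\tag{5}$$
So $\Phi_c$ depends on $\iota_c$ alone, and (4) gives $\Phi=\iota+b$. Hence $\tilde v-\tilde\delta=v-\delta+b$. By (1), $(\tilde\epsilon,\tilde\eta+b)$ has distribution $F$, as required.

*Under Condition 3.5.* By (4), the matrix $A$ in (3) is unchanged when $w\mathbf 1$ is added to $\iota$. So $A=0$ on a dense set, and hence everywhere.

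*Under Condition 3.4.* Varying $y$ moves $\tau$ over a dense subset of a line parallel to $e$, and changes neither $\iota$ nor $\tilde\iota$. By continuity and Assumption 3.2(ii), $\Phi(\tau+te,\iota)=\Phi(\tau,\iota)$ for all $(t,\tau,\iota)$.

If $e=\mathbf 1$, use $W(\tau,\iota)=\int_{-\infty}^0\sum_{c\ge1}\Lambda_c(\tau+t\mathbf 1,\iota)\,dt$. It shows that $W(\tau,\iota)=\tilde W(\tau,\Phi)$, and Lemma A.2 applies.

If $e=e_1$, then (5) holds for $c=1$, so $\Phi_1$ depends on $\iota_1$ alone. Fix $\iota_1$ and let $E$ be the event that college 1 is feasible. Restrict the distribution of $(\epsilon_{-1},\eta_{-1})$ to $E$, without renormalizing. This is a regular measure for $C-1$ colleges, with associated functions $W^E$ and $\Lambda^E$. Do the same in the second structure, at $\Phi_1(\iota_1)$. For $c\ge2$,
$$\Lambda^E_c=\lim_{\tau_1\to-\infty}\Lambda_c-\lim_{\tau_1\to\infty}\Lambda_c .$$
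Thus $\Lambda^E(\tau_{-1},\iota_{-1})=\tilde\Lambda^E(\tau_{-1},\Phi_{-1})$.

Next, $\Lambda_1=\mathbb P(E,\ M_1-\epsilon_1<\tau_1)$. As a function of $\tau_1$, this is the distribution function of a finite measure with first moment $W^E-\mathbb E[\epsilon_1 1_E]$. Hence $W^E(\tau_{-1},\iota_{-1})-\tilde W^E(\tau_{-1},\Phi_{-1})$ is constant. Both terms vanish as all coordinates of $\tau_{-1}$ tend to $-\infty$, so the constant is zero. Lemma A.2 shows that $\Phi_{-1}$ does not depend on $\tau_{-1}$. ∎

**Proof of Proposition 3.7.** Let $\varphi$ be the standard normal density, and let $\iota$ have distinct coordinates. Suppose that $B(\tau,\iota+w\mathbf 1)A$ is symmetric for all $w$.

As $w\to-\infty$, $B$ equals the diagonal matrix with entries $p_c\varphi(\iota_c+w)$, up to an error $O(e^{-w^2+K|w|})$. Here $p_c=\mathbb P(\tau_c+\epsilon_c>0)>0$. Thus, for $c\neq d$,
$$p_c\varphi(\iota_c+w)A_{cd}-p_d\varphi(\iota_d+w)A_{dc}=O(e^{-w^2+K|w|}).$$
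The two normal densities have different orders of magnitude, and both dominate the error. So $A$ is diagonal.

Symmetry now reads $B_{cd}A_{dd}=B_{dc}A_{cc}$. As $w\to\infty$, $B_{cd}/\varphi(\iota_d+w)$ has a finite negative limit, so $B_{cd}/B_{dc}$ tends to $0$ or $\infty$. This forces $A_{cc}=A_{dd}=0$.

For the mixtures, take a countable dense set of such $(\tau,\iota)$. At each point, finitely many values of $w$ give a linear system for $A$ that has full column rank at $t=1$. Its coefficients are affine in $t$, so the rank drops at only finitely many $t$. Take the union of these finite sets. ∎

The remaining constructions use the next lemma. Let $\partial$ denote differentiation once in each of the $2C$ arguments.

**Lemma A.3.** *Let $F$ be a regular probability measure. Let $\tilde\Lambda:\mathbb R^{2C}\to\mathbb R^C$ be $C^1$ with $D_\tau\tilde\Lambda$ symmetric, and let $\tilde\Lambda(\tau-t\mathbf 1,\iota)\to0$ as $t\to\infty$. Suppose that $\Delta=\sum_{c\ge1}(\Lambda_c-\tilde\Lambda_c)$ is $C^{2C}$ and satisfies:*

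- *$\Delta\to0$ when any one argument tends to $-\infty$, or any one $\iota_c$ tends to $+\infty$;*
- *$|\partial\Delta(\tau,\iota)|\le f(-\tau,-\iota)/2$.*

*Then $\tilde\Lambda$ is generated by the regular probability density $\tilde f(-\tau,-\iota)=f(-\tau,-\iota)+(-1)^C\partial\Delta(\tau,\iota)$.*

*Proof.* By the limits at $-\infty$, the signed measure $\tilde F-F$ gives mass $(-1)^C\Delta$ to the event indexed by $I=\mathbf C$ in (1). For $I\neq\mathbf C$, send first one $\iota_c$ with $c\notin I$, and then the other arguments outside $I$, to $+\infty$. This shows that $\tilde F-F$ vanishes on every other event in (1), including the whole space.

So $\tilde F$ is a regular probability measure whose probability of being unmatched is $\Lambda_0+\Delta$. Let $N$ be its vector of match probabilities minus $\tilde\Lambda$. Then $\mathbf 1^\top N=0$ and $D_\tau N$ is symmetric, so $D_\tau N\,\mathbf 1=0$. Hence $N(\tau,\iota)=\lim_{t\to\infty}N(\tau-t\mathbf 1,\iota)=0$. ∎

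**Proof of Proposition 3.8(i) and (ii).** For (i), take a small, smooth $U\not\equiv0$ with compact support disjoint from the support of the indices. Lemma A.3, applied to $\Lambda+\nabla_\tau U$, gives an observationally equivalent $\tilde F\neq F$.

For (ii), let $Q(x)=1/(1+e^{-x})$ and let all shocks be i.i.d. logistic. Let $\tau_c=u^c(z)+y_c$ and $\iota_c=v^c(z)-\delta_c$, with full support. Take a small, smooth, compactly supported $h\not\equiv0$. Change only the distribution of $(\epsilon_1,\eta_1)$, so that
$$\mathbb P(\tilde\epsilon_1>-\tau_1,\ \tilde\eta_1\ge-\iota_1)=Q(\tau_1-h(\iota_1))\,Q(\iota_1).$$
Its density is $Q'(\tau_1-h)Q'(\iota_1)-h'Q''(\tau_1-h)Q(\iota_1)$, which is regular because $|Q''|\le Q'$.

Put $\tilde u^1=u^1+h(v^1-\delta_1)$. In both structures, college 1 is feasible and yields utility above $t$ with probability $Q(\tau_1-t)Q(\iota_1)$. By independence across colleges, the match probabilities agree. ∎

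**Proof of Proposition 3.8(iii).** We build a baseline distribution, perturb it so that $W$ solves a differential equation, and then deform $\iota$ along surfaces that preserve symmetry. Throughout, $\nu>0$ is small, $Q$ is the logistic function, and constants $K$ do not depend on $\nu$.

*Step 1: The baseline.* Let $n(\theta)=\mathbb E|\theta+\zeta|$. Here $\zeta$ has a smooth, even, positive density that is constant on $[-2,2]$ and proportional to $e^{-|\zeta|}$ in the tails. Then $n$ is quadratic on $[-2,2]$, $n(\theta)-|\theta|\to0$ at infinity, and $1-n'^2\le Kn''$.

Choose a distribution function $P$ with $P'>0$, with $P'(s)$ of order $s^{-6}$ at infinity, and with
$$|P^{(j+1)}|\le\nu^jP'\quad\text{for all }j\ge0.\tag{6}$$
To obtain one, convolve $(1+s^2)^{-3}$ with a nonnegative, nonzero Schwartz function whose Fourier transform has compact support. The result $\psi$ is comparable to $(1+s^2)^{-3}$ and satisfies $\psi'=\psi_1*\psi$ for a Schwartz function $\psi_1$. Since $|\psi_1|*\psi\le K\psi$, we get $|\psi^{(j)}|\le K^j\psi$. Rescale and normalize $\psi$ to get $P'$.

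Use the coordinates
$$\theta=\frac{\tau_1-\tau_2}{2\nu},\quad q=Q\Big(\frac{\tau_1+\tau_2}2+\nu n(\theta)\Big),\quad s=\log(e^{\iota_1}+e^{\iota_2}),\quad\rho=\iota_2-\iota_1 .$$
Thus $\iota_1=s+\log Q(-\rho)$ and $\iota_2=s+\log Q(\rho)$. Subscripts $q,\theta,s,\rho$ denote partial derivatives in these coordinates.

Under the baseline $F^0$, let $\epsilon$ and $\eta$ be independent, with $\mathbb P(\epsilon\le-\tau)=1-q$ and $\mathbb P(\eta\le-\iota)=1-P(s)$. Their densities at $-\tau$ and $-\iota$ are
$$f_\epsilon=\tfrac14q(1-q)\big[n''/\nu-(1-2q)(1-n'^2)\big],\qquad f_\eta=Q'(\rho)\big[P'(s)-P''(s)\big].$$
For small $\nu$ both are positive, and $F^0$ is regular with $k(t)$ proportional to $(1+|t|)^{-3}$.

Each $\epsilon_c$ is logistic, and expected utility with both colleges feasible is $H_0=-\log(1-q)$. Summing over feasible sets gives
$$W^0=P(s)H_0+\sum_{c=1}^2[P(\iota_c)-P(s)]D_c,\qquad D_{1,2}=-\log\big(1-q+qe^{-\nu(n\pm\theta)}\big).$$

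Let $\mathcal B=\{0\le q\le1,\ |\theta|\le2,\ |\rho|\le\rho_0,\ s\in\mathbb R\}$, where $\rho_0\le1$ is fixed in Step 2. Write $U=O(\nu^j)$ if $U$ and its partial derivatives are bounded on $\mathcal B$ by $K\nu^jP'(s)$, with $K$ depending on the order. Only orders below ten are needed. By (6),
$$W^0=P(s)H_0+\nu qP'(s)\,m+O(\nu^2),\tag{7}$$
where $m=(n+\theta)\log Q(-\rho)+(n-\theta)\log Q(\rho)$.

We have $\partial_{\tau_{1,2}}=\frac12(1\pm n')q(1-q)\partial_q\pm(2\nu)^{-1}\partial_\theta$. Also $f^0=f_\epsilon f_\eta\ge q(1-q)P'(s)/(K\nu)$ on $\mathcal B$. Therefore
$$\Delta=q(1-q)\,O(\nu^2)\quad\Longrightarrow\quad|\partial\Delta|\le K\nu f^0\ \text{ on }\mathcal B.\tag{8}$$

*Step 2: The distribution $F$.* Put $b=1-(\theta-\theta_0(\rho))^2$. Since $m_\rho=-\theta$ at $\rho=0$, the implicit function theorem gives $\rho_0>0$ and a smooth $\theta_0$ on $[-\rho_0,\rho_0]$ with $|\theta_0|\le\frac12$ and
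$$\int_{\theta_0-1}^{\theta_0+1}b^{20}m_\rho\,d\theta=0.$$
On $\mathcal B$, the integral $\int_{\theta_0-1}^{\theta}b^{20}m_\rho$ is a polynomial in $\theta$ vanishing to order at least 21 at $\theta_0\pm1$. So it equals $b^{20}\beta$, where $\beta$ is a polynomial in $\theta$ with coefficients smooth in $\rho$.

Take a smooth $\chi(\rho)\not\equiv0$ supported in $(-\rho_0/2,\rho_0/2)$, and define
$$\gamma=\nu\chi\,(b^+)^{20},\qquad\Gamma=\beta\gamma,\qquad\bar\Gamma=\nu\chi\beta b^{20},\qquad\alpha=m_\rho+\bar\Gamma_\rho .$$
Extend $\gamma$ and $\Gamma$ by zero outside $\mathcal B$. Then $\Gamma_\theta=\gamma m_\rho$, and so $\Gamma_\theta+\gamma\Gamma_\rho=\gamma\alpha$.

We now solve, on $\mathcal B$,
$$W_{q\rho}=\nu\big[(1-q)\alpha W_{qs}+\beta W_{\theta s}\big].\tag{9}$$
Set $W^*=\sum_{j\ge0}P^{(j)}(s)H_j$, where $H_1=\nu q(m+\bar\Gamma)$ and
$$H_{j+1}=\nu\int_0^\rho\!\!\int_0^q\big[(1-q)\alpha\,\partial_qH_j+\beta\,\partial_\theta H_j\big]\,dq\,d\rho\qquad(j\ge1).$$
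Because $(1-q)\partial_qH_0=1$, the series satisfies (9) term by term.

For $j\ge1$, $H_j$ is a polynomial in $(q,\theta/2)$ of degree at most $Kj$, divisible by $q$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. This norm is submultiplicative and bounds the supremum. Differentiation multiplies it by at most the degree, and integration in $q$ does not increase it.

Induction gives $\|H_j\|\le(K\nu)^j|\rho|^{j-1}$, since the $\rho$-integral supplies a factor $1/j$ that offsets the degree. Differentiating the recursion then gives $\|\partial_\rho^lH_j\|\le K_l\,j^l(K\nu)^j$, by induction on $l$. So for small $\nu$ the series converges with all derivatives. By (6) and (7), $W^*-W^0=O(\nu^2)$, and this difference vanishes at $q=0$.

Let $\chi_1(\theta,\rho)$ be a smooth cutoff with compact support in $(-2,2)\times(-\rho_0,\rho_0)$, equal to one on $[-\frac32,\frac32]\times[-\frac{\rho_0}2,\frac{\rho_0}2]$. Put $U=\chi_1(W^*-W^0)$ and $W=W^0+U$.

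Apply Lemma A.3 to $F^0$ and $\nabla_\tau W$. Here $\Delta=-q(1-q)U_q$, so (8) gives the density bound. The limits of $\Delta$ hold because sending any single argument to $\pm\infty$ leaves $\mathcal B$. Also $\nabla_\tau U\to0$ as $q\to0$. We obtain a regular $F$ with $f\ge f^0/2$ and $\Lambda=\nabla_\tau W$, and (9) holds wherever $\gamma\ne0$.

*Step 3: The deformation.* Let $\varrho(\theta,r)$ solve $\partial_\theta\varrho=\gamma(\theta,\varrho)$ with $\varrho(-2,r)=r$. For each $(\hat s,r)\in\mathbb R^2$, make $\iota$ a function of $\tau$ through
$$\rho=\varrho(\theta,r),\qquad s=\hat s-\nu(1-q)\Gamma(\theta,\rho).$$
Along this surface, the form $\Lambda\cdot d\tau=W_q\,dq+W_\theta\,d\theta$ is closed, because
$$\frac{dW_q}{d\theta}-\frac{dW_\theta}{dq}=\gamma\Big(W_{q\rho}-\nu\big[(1-q)\alpha W_{qs}+\beta W_{\theta s}\big]\Big)=0.\tag{10}$$

Label the surface by
$$\tilde\iota_1=\hat s+\log Q(-\varrho(2,r)),\qquad\tilde\iota_2=\hat s+\log Q(r).$$
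Since $\gamma$ and its derivatives are of order $\nu$, the map $(\hat s,r)\mapsto\tilde\iota$ is a diffeomorphism. Write the surface as $\iota=\Psi(\tau,\tilde\iota)$, and let $(\tilde s,\tilde\rho)$ be the coordinates of $\tilde\iota$. By construction:

- (a) $\Psi(\tau,\cdot)$ is a diffeomorphism that commutes with adding $w\mathbf 1$.
- (b) $\Psi-\tilde\iota$ depends only on $(q,\theta,\tilde\rho)$ and vanishes for $|\tilde\rho|\ge\rho_0/2$. It and its derivatives are bounded by $K\nu$.
- (c) On $\theta\ge2$, $\Psi$ is constant in $\tau$ and $\Psi_1=\tilde\iota_1$. On $\theta\le-2$, $\Psi$ is constant in $\tau$ and $\Psi_2=\tilde\iota_2$.

*Step 4: The distribution $\tilde F$.* Define $\tilde\Lambda(\tau,\tilde\iota)=\Lambda(\tau,\Psi(\tau,\tilde\iota))$. We check the hypotheses of Lemma A.3 relative to $F$, with $\Delta=\Lambda_0(\tau,\Psi)-\Lambda_0(\tau,\tilde\iota)$.

Symmetry is (10). The limit along $\tau-t\mathbf 1$ follows from $\tilde\Lambda_c\le\mathbb P(\tau_c+\epsilon_c>0)$. The limits in $\tilde\iota_c$ follow from (b). As $\tau_2\to-\infty$, we have $\Lambda_0\to1-Q(\tau_1)P(\iota_1)$, so $\Delta\to0$ by (c). The limit in $\tau_1$ is symmetric.

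It remains to bound $\partial\Delta$. On $\mathcal B$ we have $\Lambda_0=1-qP(s)+q(1-q)O(\nu)$. By (b), and since $\Gamma$ is of order $\nu$,
$$\Delta=-q\,[P(\hat s)-P(\tilde s)]+q(1-q)\,O(\nu^2).$$
The bracket depends only on $\tilde\iota$ and is $O(\nu)$, while $\partial_{\tau_1}\partial_{\tau_2}q=-f_\epsilon$. With (8), this gives $|\partial\Delta|\le K\nu f^0$ on $\mathcal B$.

Where $|\theta|\ge2$, $\Psi$ is locally constant in $\tau$, and
$$\partial_{\tau_1}\partial_{\tau_2}\Lambda_0=f_\epsilon\,[P(\iota_1)+P(\iota_2)-P(s)].$$
The same bound follows there from (b) and (6). Elsewhere $\Delta=0$. So, for small $\nu$, $\tilde\Lambda$ is generated by a regular $\tilde F$.

Finally, let $(z,w)\in\mathbb R^3\times\mathbb R$ be standard normal, and set
$$u(z)=\tilde u(z)=(z_1,z_2),\qquad\tilde v(z)=(0,z_3),\qquad v(z)=\Psi(u(z),\tilde v(z)).$$
Take $\delta=\tilde\delta=0$, $T_c=0$, and capacities equal to enrollments. By (a), the two structures are observationally equivalent and both satisfy Assumption 3.2. Since $\gamma\not\equiv0$, $\Psi$ varies with $\tau$, so the continuous function $v-\tilde v$ is not constant. ∎

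**Proof of Proposition 3.9.** (i) Differentiate the equality of match probabilities in $w$ and $z$. This gives $\tilde B=B$ and
$$\tilde S\,D\tilde u=S\,Du+B\,D(v-\tilde v).$$
If $D\tilde u\,\xi=0$, the right side annihilates $\xi$ for all $w$, and spanning gives $Du\,\xi=0$. So $D\tilde u$ has rank at least two.

Multiplying by $D\tilde u^\top$ shows that $D\tilde u^\top[S\,Du+B\,D(v-\tilde v)]$ is symmetric. By spanning, this holds for every symmetric $S$ and every $B$.

Take $(S,B)=(0,e_ce_d^\top)$. Then $\nabla(v^d-\tilde v^d)$ is parallel to every $\nabla\tilde u^c$, so it is zero.

Take $(S,B)=(aa^\top,0)$. Then $D\tilde u^\top a=\lambda_aDu^\top a$ whenever $Du^\top a\ne0$. Comparing $a$, $a'$ and $a+a'$ shows that $\lambda_a=\lambda_{a'}$ when their images are linearly independent. As $Du$ has rank at least two, $D\tilde u=\lambda(z)Du$ for a $C^1$ function $\lambda$.

Symmetry of second derivatives makes $\nabla\lambda$ parallel to every $\nabla u^c$, so $\lambda$ is constant. It is positive because $\lambda\,Du^\top\tilde S\,Du=Du^\top S\,Du$, and $S$ and $\tilde S$ are positive definite. This identifies $u$ and $v$.

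Under $F^*$, let $N$ be the standard normal distribution function and expand
$$\Lambda=\sum_{\emptyset\ne I\subseteq\mathbf C}m_I(\tau)\prod_{c\in I}N(\iota_c).$$
The functions $1,N,N'$ are linearly independent on any interval, so their products across coordinates are linearly independent on any box. The span of the pairs $(S,B)$ therefore contains $(Dm_I,0)$ and $(0,m_Ie_d^\top)$ for all $d\in I$.

Now $m_{\{c\}}=\mathbb P(\tau_c+\epsilon_c>0)e_c$. The vector $m_{\{c,d\}}$ has only components $c$ and $d$. Its $c$th component is $-\mathbb P(\tau_d+\epsilon_d>\tau_c+\epsilon_c>0)$, which is nonzero and has a nonzero $\tau_d$-derivative. Hence the sets $I$ of size one and two already generate all pairs.

(ii) For normal $F$, the function $W$ is smooth. Let $\chi$ be smooth, compactly supported, and equal to one near the support of the indices. Put
$$U=\chi\cdot\big[W(\tau-t(a^\top\iota)e_1,\iota)-W(\tau,\iota)\big].$$
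For small $t$, Lemma A.3 applies to $\tilde\Lambda=\Lambda+\nabla_\tau U$, and $\tilde\Lambda(\tau_i+t(a^\top\iota_i)e_1,\iota_i)=\Lambda(\tau_i,\iota_i)$. Since $a^\top\iota_i=a^\top(v(z_i)-\delta)$, the claim follows. ∎
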